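# Solar neutrino rate ratios as a probe of $Z'$ through kinetic and mass mixing, and a ceiling on its effect in CE$\nu$NS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the neutrino coupling of a light $Z'$ that mixes with the Standard Model without fixing its kinetic mixing, decay modes or Higgs sector. The SNO rates and the JUNO mixing angle give $|\epsilon_Z|\le 3.3\times10^{-6}\sqrt{M_{Z'}^2+(14\ {\rm MeV})^2}/{\rm MeV}$ at $2\sigma$. This closes the direction to which atomic parity violation is blind. Together, the two measurements confine the stopped-pion CE$\nu$NS rate on germanium to between $-8.3\%$ and $+1.8\%$ of its Standard Model value, for any mixing and any mass from 1 MeV to 10 GeV. Adding Super-Kamiokande gives a limit on $L_\mu-L_\tau$ that needs no predicted solar flux.

## I. Introduction

A hidden $U(1)$ gauge boson can reach the Standard Model (SM) fermions through kinetic mixing with hypercharge or mass mixing with the $Z$ [1,2]. Abdullah et al. [3] studied how coherent elastic neutrino-nucleus scattering (CE$\nu$NS) constrains such a boson. They treated two rays in the plane of mixing parameters, the dark $Z$ and the dark hypercharge boson, as well as the loop-induced mixing of $L_\mu-L_\tau$. On both rays they found atomic parity violation (APV) to be the strongest probe over much of the mass range.

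CE$\nu$NS data have improved since then. COHERENT now measures the germanium cross section to be $1.00\pm0.10\pm0.10$ times the SM value [4], and CONUS+ has observed the process at a reactor [5]. The other bounds have gaps. APV vanishes along one direction of the mixing plane [2], while meson decay and fixed target limits depend on how the boson decays or on the ultraviolet theory [6].

Here we treat the whole plane. The breakup of deuterium by solar neutrinos is almost purely axial, so kinetic mixing barely affects it and mass mixing can only increase it. This reaction has been used to bound axial contact interactions [7]. We apply it to light mixed bosons, with the survival probability fixed by reactor data, and obtain three results:

1. A limit on $\epsilon_Z$ for any kinetic mixing. Between about 7 and 30 MeV it is the strongest we know of that is also independent of decays and of the Higgs sector, by up to a factor of 2.4 in $\epsilon_Z^2$. It extends to any number of bosons.
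2. Two-sided ceilings on CE$\nu$NS for the whole plane. For germanium the allowed range is over five times narrower than that of the measurement [4].
3. A modest improvement of the laboratory limit on $L_\mu-L_\tau$ between 5 and 10 MeV.

Sections II and III set out the cross section and the mixing. Section IV reviews earlier bounds and Sec. V lists our inputs. The results are derived in Sec. VI, and their scope is discussed in Sec. VII.

## II. Coherent Elastic Neutrino-Nucleus Scattering

Let $t=2m_NE_R$ be the squared momentum transfer to a nucleus of mass $m_N$. Neglecting the small nuclear spin terms,

$$
\frac{d\sigma}{dE_R}=\frac{G_F^2m_N}{4\pi}\left(1-\frac{m_NE_R}{2E_\nu^2}\right)Q_W(t)^2\,[1+\Delta(t)]^2, \tag{1}
$$

$$
Q_W(t)=(1-4s_W^2)ZF_p(t)-NF_n(t). \tag{2}
$$

Here $F_p$ and $F_n$ are the proton and neutron form factors, and $1-4s_W^2=0.045$. The quantity $\Delta$ is the fractional shift of the weak charge by new physics. A bound on $\Delta(t)$ that holds throughout an interval of $t$ applies to every recoil bin in it, whatever the flux and efficiency.

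## III. Kinetic and Mass Mixing

Suppose the SM fermions carry no hidden charge. Every neutral mass eigenstate then couples to them through its $W^3$ and $B$ components, so

$$
\mathcal L=-g_ZZ_\mu J_Z^\mu-\sum_iZ'_{i\mu}\left(g_Z\,\epsilon_{Z,i}J_Z^\mu+e\,\epsilon_{\gamma,i}J_{\rm em}^\mu\right), \tag{3}
$$

with $J_Z=J_3-s_W^2J_{\rm em}$ and $e=g_Zs_Wc_W$. We take $1\ {\rm MeV}\le M_i\le10$ GeV. As in Ref. [3], we drop the second-order shifts of the $Z$ couplings, which are not enhanced by $m_Z^2/M_i^2$. Define

$$
\delta_i=\epsilon_{Z,i}\frac{m_Z}{M_i},\qquad \lambda_i=4s_Wc_W\frac{\epsilon_{\gamma,i}}{\epsilon_{Z,i}},\qquad f_i(t)=\frac{M_i^2}{M_i^2+t}.
$$

The neutrino current and the axial electron current occur in $J_Z$ but not in $J_{\rm em}$. Adding the $Z$ and $Z'_i$ propagators, both probes therefore see the target through the same current,

$$
(1+R)\,J_Z+\tfrac14S\,J_{\rm em},\qquad R(t)=\sum_i\delta_i^2f_i(t),\qquad S(t)=\sum_i\lambda_i\delta_i^2f_i(t). \tag{4}
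$$

The $q_\mu q_\nu$ terms drop out because one of the two currents is always conserved. For one boson, Eq. (4) is the result of Ref. [2]. We will use the fact that **$R(t)$ is nonnegative, decreasing and convex**. From Eq. (4),

$$
\Delta(t)=R(t)-S(t)\,\frac{ZF_p}{|Q_W|}. \tag{5}
$$

We speak of a *single portal* when all $\lambda_i$ equal one number $\lambda$. This covers one boson with arbitrary mixing, and also a tower or continuum of states with a common coupling pattern. The dark $Z$ has $\lambda=0$. The dark hypercharge boson has $\lambda=-4c_W^2$ and $|\epsilon_Z|=s_W|\epsilon_B|$.

For $L_\mu-L_\tau$, muon and tau loops give a kinetic mixing $eg_{Z'}\ln(m_\tau^2/m_\mu^2)/12\pi^2$ at $t\ll m_\mu^2$. Both chiral electron couplings are then shifted by $-x$ in $\nu_\mu e$ scattering and by $+x$ in $\nu_\tau e$ scattering [8], where

$$
x(t)=\frac{\alpha\,g_{Z'}^2\ln(m_\tau^2/m_\mu^2)}{6\sqrt2\,\pi G_F\,(M_{Z'}^2+t)}=\frac{132.5\ {\rm GeV}^2\;g_{Z'}^2}{M_{Z'}^2+t}. \tag{6}
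$$

Neither class of models alters tree-level charged currents or neutrino oscillations. The matter potential from Eq. (3) is flavor universal, and the one from Eq. (6) vanishes in neutral matter.

## IV. Existing Bounds

### A. Fixed target experiments and meson decays

These searches produce the boson on shell and require a particular lifetime and final state. For $K\to\pi Z'$ and $B\to KZ'$ the production rate also depends on the ultraviolet theory. Dror, Lasenby and Pospelov [6] argue that the kaon amplitude is hard to cancel without additional flavor structure. Where they apply, these limits can be stronger than ours by orders of magnitude. The bounds below involve only virtual exchange.

### B. Atomic parity violation

In cesium, $f_i$ is replaced by an increasing function $K(M_i)$, tabulated in Ref. [9]:

| $M$ (MeV) | 1 | 2.4 | 5 | 10 | 20 | 50 | 100 |
|---|---|---|---|---|---|---|---|
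| $K$ | 0.33 | 0.50 | 0.63 | 0.74 | 0.83 | 0.93 | 0.98 |

A many-body calculation agrees to about 5% [10]. The tree-level weak charge is $-75.5$, so for a single portal

$$
\Delta_{\rm APV}=\left(1-\frac{55\,\lambda}{75.5}\right)R_A,\qquad R_A=\sum_i\delta_i^2K(M_i). \tag{7}
$$

This vanishes at $\lambda=1.37$, that is, at $\epsilon_\gamma\simeq0.8\,\epsilon_Z$.

Erler and Kumar [11] give $Q_W=-72.41\pm0.42$, against $-73.26$ in the SM, using an atomic amplitude of $0.8977(40)$. The two other calculations they discuss give $0.8906(24)$ and $0.8893(27)$, which rescale the result to $-72.99(33)$ and $-73.09(35)$. We take the union of the three $2\sigma$ intervals:

$$
-0.0224\le\Delta_{\rm APV}\le0.0069. \tag{8}
$$

### C. Electron scattering

For one boson, Qweak and E158 each measure $(0.045+\lambda)\delta^2f$ at $t\simeq(160\ {\rm MeV})^2$. Their results [11] correspond to $0.0014(45)$ and $-0.0070(54)$, whose average is below $0.005$ at $2\sigma$. Eliminating $\lambda$ with Eqs. (7) and (8) gives

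$$
\delta^2\le0.0035\left[1+\frac{(160\ {\rm MeV})^2}{M^2}\right]+\frac{0.0067}{K}. \tag{9}
$$

TEXONO measures $\bar\nu_ee$ scattering at $1.08\pm0.21\pm0.16$ times the SM rate [12]. On the blind line the couplings are $g_L=0.724-0.60R$ and $g_R=0.230-0.10R$. The rate in its window is roughly proportional to $g_R^2+0.065g_L^2-0.08g_Lg_R$, from which we estimate $\delta^2\lesssim0.45$. We use these two recasts only for comparison. Related analyses appear in Ref. [13].

### D. Solar neutrinos and muons

The solar bound on $L_\mu-L_\tau$ comes from the Borexino $^7$Be rate [3,8]. The measured value is $48.3\pm1.1^{+0.4}_{-0.7}$ counts per day per 100 t. The predictions are $47.9\pm2.8$ for high metallicity (HZ) and $43.7\pm2.5$ for low metallicity (LZ) [14].

Muon and tau neutrinos supply 16% of this rate. For equal fluxes, their contribution is multiplied by $1+10.8x^2$. At $2\sigma$ this gives $x\le0.28$ (HZ) or $x\le0.37$ (LZ), at $t\simeq0.3\ {\rm MeV}^2$.

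The current $\Delta a_\mu=38(63)\times10^{-11}$ [15] requires $g_{Z'}\lesssim4\times10^{-4}$ near 10 MeV. The NA64 limits there are weaker [16].

## V. Numerical Setup

All numbers are evaluated by hand from published results, with Gaussian errors and three active neutrinos. Each upper limit is a central value plus $2\sigma$.

**Rates.** We use SNO fits in which the neutral current (NC), charged current (CC) and elastic scattering (ES) signals float separately. In units of $10^6\,{\rm cm^{-2}s^{-1}}$, the first two phases give $\Phi_{\rm NC}=5.14\pm0.20$. The third gives $\Phi_{\rm NC}=5.54\pm0.47$ and the CC value below [17]. Averaging the NC values and taking ES from Super-Kamiokande [18], we have

$$
\Phi_{\rm NC}=5.20\pm0.19,\qquad\Phi_{\rm CC}=1.67\pm0.09,\qquad\Phi_{\rm ES}=2.336\pm0.044. \tag{10}
$$

We treat these as uncorrelated, since the third phase carries only 15% of the weight in $\Phi_{\rm NC}$.

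**Survival probability.** The first JUNO result is $\sin^2\theta_{12}=0.3092(87)$ and $\Delta m_{21}^2=7.50(12)\times10^{-5}\ {\rm eV}^2$ [19]. It comes from inverse beta decay and is unaffected by the $Z'$. We take the first octant, since the second would require about half the predicted $^8$B flux. The daytime probability is

$$
P=\tfrac12c_{13}^4(1+\cos2\theta_{12}\cos2\theta_m)+s_{13}^4,\qquad
\cos2\theta_m=\frac{\cos2\theta_{12}-\beta}{\sqrt{1-2\beta\cos2\theta_{12}+\beta^2}}. \tag{11}
$$

We use $s_{13}^2=0.022$. The mean potential at production, $6.8\times10^{-12}$ eV [20], gives $\beta=0.178\,E/{\rm MeV}$. With the $^8$B spectrum $\phi\propto E^2(15.1\ {\rm MeV}-E)^{2.75}$ [21], we obtain:

| $E$ (MeV) | 5 | 7 | 9 | 11 | 13 |
|---|---|---|---|---|---|
| $\phi$ (arbitrary units) | 14.45 | 15.44 | 11.70 | 5.86 | 1.30 |
| $P$ | 0.391 | 0.354 | 0.333 | 0.321 | 0.314 |

CC events have weight $\phi\,(E-0.9\ {\rm MeV})^2$ above $E\simeq7.4$ MeV, so their mean probability is 0.328. Regeneration in the Earth adds about 0.006, giving

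$$
P_{\rm CC}=0.334\pm0.007_{\rm JUNO}\pm0.003. \tag{12}
$$

The last error is our allowance for the averaging and regeneration.

**Deuteron breakup.** The transition is Gamow-Teller, with neutrino angular distribution $1-\frac13\cos\theta$, so $\langle1-\cos\theta\rangle=10/9$. Since $t=2EE'(1-\cos\theta)$ and $E'\le E-2.22$ MeV,

$$
\langle t\rangle\le\tfrac{20}{9}\,\langle E\,(E-2.22\ {\rm MeV})\rangle .
$$

Above 5.5 MeV, where nearly all events occur, the cross section grows more slowly than $E^4$ [22]. The weight $\phi E^4$ therefore overestimates the energies. It is a beta distribution with parameters $(7,\,3.75)$, for which $\langle E\rangle=9.83$ MeV and $\langle E^2\rangle=101\ {\rm MeV}^2$. This yields $176\ {\rm MeV}^2$, which we round up to

$$
\langle t\rangle\le\bar t=(14\ {\rm MeV})^2. \tag{13}
$$

**Elastic scattering.** The rate above a recoil threshold $T_0$ is proportional to $g_L^2+Ag_R^2-Bg_Lg_R$. Here $A=\langle(1-T/E)^2\rangle$ and $B=\langle m_eT/E^2\rangle$, averaged with the measure $\phi\,dE\,dT$.

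Including radiative corrections [23], $(g_L,g_R)=(0.724,0.230)$ for $\nu_e$, and $(-0.270,0.236)$ for the mean of $\nu_\mu$ and $\nu_\tau$. Let $\eta$ be the ratio of the second cross section to the first. Summing over the five energies above, and adding 0.005 to $P$ for regeneration, gives:

| $T_0$ (MeV) | $P_{\rm ES}$ | $A$ | $B$ | $\eta$ | $P_{\rm ES}+(1-P_{\rm ES})\eta$ |
|---|---|---|---|---|---|
| 3.75 | 0.345 | 0.111 | 0.044 | 0.157 | 0.448 |
| 5.75 | 0.336 | 0.058 | 0.044 | 0.152 | 0.437 |
| 7.75 | 0.329 | 0.028 | 0.042 | 0.149 | 0.429 |

The Super-Kamiokande window starts at 3.5 MeV, but backgrounds reduce the weight of its lowest bins. We adopt the middle row and assign $\pm0.011$ to the last column.

## VI. Results

### A. Mass mixing

By Eq. (4), the axial amplitude for deuteron breakup is multiplied by $1+R$. The isovector vector amplitude is multiplied by $1+R+S'$, where $S'=S/(2-4s_W^2)$. Splitting the SM cross section into axial, interference and vector parts gives

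$$
d\sigma=(1+R)^2d\sigma_{\rm SM}+(1+R)S'\,(d\sigma_{AV}+2\,d\sigma_{VV})+S'^2d\sigma_{VV}. \tag{14}
$$

The combination $d\sigma_{AV}+2\,d\sigma_{VV}$ comes mainly from weak magnetism. It is positive for neutrinos and amounts to about 3% of the SM rate at these energies [22]. Only negative $S$ can therefore reduce the rate below the first term.

For a single portal with $\lambda<0$, both terms in Eq. (7) are positive, so Eq. (8) implies $|\lambda|R_A\le0.0095$. Since $f_i\le1$ and $K\ge0.33$, we have $S\ge-0.03$. The second term of Eq. (14) can then lower the rate by at most 0.1%, which we neglect.

Next apply Jensen's inequality, first to the square and then to the convex function $R$. Because $R$ also decreases,

$$
\frac{\sigma_{\rm NC}}{\sigma_{\rm NC}^{\rm SM}}\ge\langle(1+R)^2\rangle\ge(1+\langle R\rangle)^2\ge[1+R(\langle t\rangle)]^2\ge[1+R(\bar t)]^2. \tag{15}
$$

The true $^8$B flux is $\Phi_{\rm CC}/P_{\rm CC}$, so the left side is measured:

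$$
\frac{\sigma_{\rm NC}}{\sigma_{\rm NC}^{\rm SM}}=\frac{P_{\rm CC}\,\Phi_{\rm NC}}{\Phi_{\rm CC}}=1.040\pm0.072. \tag{16}
$$

Hence $R(\bar t)\le\sqrt{1.184}-1$, or

$$
\boxed{\ \sum_i\frac{\epsilon_{Z,i}^2\,m_Z^2}{M_i^2+(14\ {\rm MeV})^2}\le0.09\ } \tag{17}
$$

For one boson this is the limit in the abstract. Table I compares it with the earlier bounds that hold under the same assumptions.

**Table I.** Upper limits on $\delta^2=\epsilon_Z^2m_Z^2/M_{Z'}^2$ with the kinetic mixing left free.

| $M_{Z'}$ (MeV) | 10 | 15 | 20 | 30 |
|---|---|---|---|---|
| APV alone | none | none | none | none |
| APV, Qweak and E158 | 0.91 | 0.41 | 0.24 | 0.11 |
| TEXONO (estimate) | 0.45 | 0.45 | 0.45 | 0.45 |
| Eq. (17) | **0.27** | **0.17** | **0.13** | 0.11 |

Several bosons with different $\lambda_i$ can cancel one another in the three parity violation measurements, but they cannot cancel in $R$. In that case we need only assume $S\ge-1$ at the momentum transfers of SNO. This is a weak condition, since $S=-1$ would more than triple the germanium rate that CONUS+ observes at similar $t$. Equation (14) then gives $(1+R)^2-0.03(1+R)\le1.184$ at $t=\bar t$. Thus Eq. (17) holds for any number of portals with 0.09 replaced by 0.11.

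### B. Ceilings on CE$\nu$NS

For a single portal, define

$$
k(t)=\frac{75.5}{55}\,\frac{ZF_p}{|Q_W|},\qquad u(t)=\frac{R(t)}{R_A}.
$$

Eliminating $\lambda$ between Eqs. (5) and (7) gives the identity

$$
\Delta(t)=k\,u\,\Delta_{\rm APV}-(k-1)\,R(t). \tag{18}
$$

APV controls the first term and SNO controls the second.

The weights $\delta_i^2$ are positive, so $0\le u\le\sup_M f/K$. Both $f$ and $K$ increase with $M$. Between two tabulated masses, $f/K$ is therefore at most $f$ at the upper mass divided by $K$ at the lower one. For $\sqrt t\ge15$ MeV, the seven intervals from 1 MeV to infinity give

$$
0.08,\quad0.20,\quad0.49,\quad0.87,\quad1.11,\quad1.06,\quad1.03 .
$$

Thus $u\le1.11$. In the same range of $t$, Eq. (17) gives $0\le R(t)\le R(\bar t)\le0.09$. For any target with $k\ge1$ it follows that

$$
\boxed{\ -0.0249\,k-0.09\,(k-1)\ \le\ \Delta(t)\ \le\ 0.0077\,k\ } \tag{19}
$$

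This holds for every $\lambda$ and every mass spectrum. The two input intervals have a joint confidence of at least 93%.

The interval widens with $k$, so we evaluate $k$ at $F_p/F_n=1.03$. Since $\ln(F_p/F_n)\simeq t(r_n^2-r_p^2)/6$, this covers $\sqrt t\le60$ MeV for $r_n^2-r_p^2\lesssim1.9\ {\rm fm}^2$.

**Table II.** Allowed change of the CE$\nu$NS rate for $15\le\sqrt t\le60$ MeV.

| Target | $E_R$ (keV) | $k$ | Lowest | Highest |
|---|---|---|---|---|
| Cs | 0.9–15 | 1.031 | $-5.6\%$ | $+1.6\%$ |
| I | 1.0–15 | 1.048 | $-6.0\%$ | $+1.6\%$ |
| Ge | 1.7–27 | 1.154 | $-8.3\%$ | $+1.8\%$ |
| Ar | 3.0–48 | 1.203 | $-9.4\%$ | $+1.9\%$ |

For comparison, the COHERENT germanium measurement allows $\pm28\%$ at $2\sigma$.

At reactors, the 100 eV threshold of Ref. [3] corresponds to $\sqrt t\ge2.3$ MeV. The same steps give $u\le1.65$ and $R\le0.09\times197/6.3=2.8$. With $k=1.12$ for Ge and $1.43$ for Si, the rate can exceed the SM by at most 2.6% and 3.3%, respectively. Reversing the sign of the weak charge cannot evade this, because Eq. (18) gives $\Delta>-1.3$. Large deficits remain possible at reactors for $M_{Z'}\ll14$ MeV.

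### C. $L_\mu-L_\tau$

This boson has no axial coupling to quarks. In Eq. (14) it gives $R=0$ and $S=\pm4x$, with opposite signs for the two flavors, which changes the NC rate by less than 1%. Both SNO rates therefore measure the flux. With approximately inverse-variance weights,

$$
\Phi=\tfrac23\Phi_{\rm NC}+\tfrac13\,\Phi_{\rm CC}/P_{\rm CC}=5.13\pm0.16 .
$$

Write $\Phi_{\rm ES}/\Phi=P_{\rm ES}+(1-P_{\rm ES})\,\eta\,(1+D)$, where $D$ is the fractional change of the $\nu_{\mu,\tau}e$ rate. The measured ratio is 0.455 and the prediction is 0.437, so

$$
D=0.18\pm0.085_{\rm SK}\pm0.137_{\rm SNO}\pm0.03_{\rm JUNO}\pm0.11_{\rm window},\qquad D\le0.58. \tag{20}
$$

Substituting $g_{L,R}\to g_{L,R}\mp x$ in the ES rate gives

$$
D=\frac{-a\,x\,[2g_L+2Ag_R-B(g_L+g_R)]+x^2(1+A-B)}{g_L^2+Ag_R^2-Bg_Lg_R}=6.5\,a\,x+12.9\,x^2, \tag{21}
$$

where $a=(P_{e\mu}-P_{e\tau})/(P_{e\mu}+P_{e\tau})$. We evaluate $x$ at the mean momentum transfer, $2m_e\langle T\rangle\simeq8\ {\rm MeV}^2$.

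The three mass eigenstates arrive in the proportions $(0.108,\,0.870,\,0.022)$. Weighting $|U_{\mu j}|^2-|U_{\tau j}|^2$ by these fractions gives

$$
a=0.91\cos2\theta_{23}-0.16\sin2\theta_{23}\cos\delta_{CP}.
$$

For $a=0$, Eqs. (6), (20) and (21) imply $x\le0.21$, or

$$
g_{Z'}\le4.0\times10^{-5}\,\sqrt{M_{Z'}^2+8\ {\rm MeV}^2}\,/\,{\rm MeV}. \tag{22}
$$

The normal-ordering fit $\sin^2\theta_{23}=0.47$, $\delta_{CP}=212^\circ$ [24] has $a=0.19$, which lowers the coefficient to 3.6. An unfavorable value, $a=-0.3$, raises it to 4.8 and removes the gain over the HZ Borexino bound.

For $a=0$, Eq. (22) is stronger than Borexino above 3 MeV (LZ) or 5 MeV (HZ). It is stronger than $\Delta a_\mu$ below about 10 MeV. At 7 MeV it gives $3.0\times10^{-4}$, compared with $3.2\times10^{-4}$ (HZ), $3.7\times10^{-4}$ (LZ) and $3.9\times10^{-4}$ ($\Delta a_\mu$).

The later JUNO measurement [19] can be incorporated by a linear shift. Lowering $\sin^2\theta_{12}$ by 0.009 lowers the right side of Eq. (17) by 0.01 and raises that of Eq. (22) by about 1%.

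## VII. Discussion

We have extended the comparison of CE$\nu$NS with other probes from two benchmark rays to the full mixing plane. Equation (17) closes the blind direction of APV, and Eq. (18) turns the APV and SNO measurements into a ceiling for CE$\nu$NS.

The ceiling has two consequences for experiments. First, an established excess above about 2% at a stopped-pion source, on any target in Table II, could not come from a single mixing portal. Second, the remaining opportunity is a deficit on targets with $N\simeq Z$. On the blind line, $R=0.09$ changes the Ar/Cs rate ratio by 3% and the Si/Ge ratio by 6%. Flux-independent measurements of these ratios at better precision would improve on Eq. (17).

There are limits to what we have shown. On the two rays of Ref. [3], APV remains stronger than Eq. (17). We do not supersede kaon or fixed target bounds in models where they apply. The $L_\mu-L_\tau$ gain is small, and it lies in a mass range that standard cosmology already disfavors [25]. Finally, our numbers come from integrated rates and approximate spectra, so a fit to the full likelihoods could shift them somewhat. The inequalities in Eq. (15) and the identity in Eq. (18) would carry over to such a fit unchanged.
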